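\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\sk}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[$M(p,p')$ characters along the $\phi_{2,1}/\phi_{1,5}$ flows]{Fermionic expressions for all $M(p,p')$ Virasoro characters along the $\phi_{2,1}/\phi_{1,5}$ flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blondeau-Fournier, Mathieu and Welsh found fermionic expressions of $\phi_{2,1}/\phi_{1,5}$ type for the characters of the minimal models $M(k,2k\pm1)$. We remove the restriction on the model. For every character of every $M(p,p')$ we prove a subtraction-free expression, attached to $\phi_{1,5}$ if $p'>2p$ and to $\phi_{2,1}$ if $p'<2p$. It is the limit of a polynomial identity whose bosonic side is built from $q$-trinomial coefficients.

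The first quasiparticle species follow the renormalization-group flows of Dorey, Dunning and Tateo, and the others follow the Euclidean algorithm. There is one expression for each depth to which the flow is followed. For $p'=2p\pm1$, the deepest is one of the four half-lattice path expressions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Fermionic expressions and integrable perturbations}

Let $p$ and $p'$ be coprime, with $2\le p<p'$. The normalized characters of the Virasoro minimal model $M(p,p')$ are \cite{RC}
\begin{equation}\label{eq:RC}
\chi^{p,p'}_{r,s}=\frac1{(q)_\infty}\sum_{j\in\Z}
\bigl(q^{j^2pp'+j(p'r-ps)}-q^{(jp+r)(jp'+s)}\bigr)
\end{equation}
for $1\le r<p$ and $1\le s<p'$, where $(q)_n=\prod_{i=1}^n(1-q^i)$. They satisfy $\chi^{p,p'}_{r,s}=\chi^{p,p'}_{p-r,p'-s}$.

The alternating sum \eqref{eq:RC} is called bosonic. A fermionic expression gives the same series as a sum without cancellation, which can be read as counting states of several species of quasiparticles \cite{KKMM}. A character can have several such expressions, each thought to reflect an integrable perturbation of the model. The perturbation is identified by lifting the expression to a polynomial identity. On the bosonic side of this identity, $q$-binomials indicate $\phi_{1,3}$, whereas the $q$-trinomials of \cite{BMcP} indicate $\phi_{2,1}$ or $\phi_{1,5}$. We use the names of the perturbations in this sense.

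For $\phi_{1,3}$, fermionic expressions are known for all $p,p',r,s$ \cite{Welsh}. Of the other two fields exactly one is relevant: $\phi_{1,5}$ if $p'>2p$, and $\phi_{2,1}$ if $p'<2p$. Theorem~\ref{thm:main} below gives expressions for this pair of perturbations, again for all $p,p',r,s$.

\subsection{The half-lattice expressions for $M(k,2k\pm1)$}

Let $\qb{n+m}{n}=(q)_{n+m}/((q)_n(q)_m)$ if $n$ and $m$ are non-negative integers, and let it be $0$ otherwise. The modified binomial $\qb{n+m}{n}'$ is the same, except that it equals $1$ for $(n,m)=(0,-1)$.

Using half-lattice paths, Blondeau-Fournier, Mathieu and Welsh \cite[Theorem 1]{BFMW} obtained up to four expressions, labelled (a)--(d), for each character of $M(k,2k\pm1)$. The simplest instance of (c) is
\begin{equation}\label{eq:BFMW}
\chi^{k,2k\pm1}_{1,2}=\sum_{n_2,\dots,n_d\ge0}
\frac{q^{\sum_{i=1}^{d-1}m_i(m_i-m_{i+1})}}{(q)_{m_1}}
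\prod_{i=2}^{d-1}\qb{n_i+m_i}{n_i},
\qquad m_i=\sum_{j>i}(j-i)n_j,
\end{equation}
with $d=2k-2$ for the upper sign and $d=2k-3$ for the lower. The other characters require shifts of the $m_i$, linear terms in the exponent, and modified binomials.

These authors proposed an extension to other $M(p,p')$ governed by the flows of \cite{DDT}, and reported that their paths seemed not to extend to every pair $(p,p')$. We show that, for the fermionic expressions, no pair has to be excluded.

\subsection{Expressions for all minimal models}\label{sec:def}

Write points of the plane as $x=(\rho(x),\sigma(x))$, and put $P=(p,p')$ and $a=(1,2)$. Table~\ref{tab} lists the data that depend on the perturbation. In both cases $\sk{\cdot}{\cdot}$ is the skew-symmetric bilinear form with $\sk ab=1$, and $P=\alpha a+\beta b$ with $\alpha$ and $\beta$ coprime positive integers.

\begin{table}[ht]
\caption{Data for the two cases.}\label{tab}
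\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}\hline
 & Case I: $p'>2p$ ($\phi_{1,5}$) & Case II: $p'<2p$ ($\phi_{2,1}$)\\ \hline\hline
$b$ & $(0,1)$ & $(1,1)$\\ \hline
$(\alpha,\beta)$ & $(p,\,p'-2p)$ & $(p'-p,\,2p-p')$\\ \hline
$\hgt(x)$ & $\frac12\sigma(x)$ & $\rho(x)$\\ \hline
labels $(r,s)$ of $(u,v)$ & $(\rho(v),\sigma(u))$ & $(\rho(u),\sigma(v))$\\ \hline
$(e,f)$ if $\sk a{u-v}$ is even & $(0,0)$ & $(0,0)$\\ \hline
$(e,f)$ if $\sk a{u-v}$ is odd & $(0,1)$ & $(1,0)$\\ \hline
$k_0$ & $\frac12$ & $-\frac12$\\ \hline
vacuum index $\circ$ & $\lfloor p'/p\rfloor-2$ & $-\frac12$\\ \hline
\end{tabular}
\end{center}
\end{table}

\emph{Bases.} Start with $(a_0,b_0)=(a,b)$. Given $(a_i,b_i)$, write $P=\alpha_ia_i+\beta_ib_i$ and set
\begin{equation}\label{eq:euclid}
(a_{i+1},b_{i+1};c_i)=
\begin{cases}
(a_i,\ a_i+b_i;\ b_i)&\text{if }\alpha_i>\beta_i,\\
(a_i+b_i,\ b_i;\ a_i)&\text{if }\alpha_i<\beta_i.
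\end{cases}
\end{equation}
This is the Euclidean algorithm. It stops at the level $N$ where $\alpha_N=\beta_N=1$.

\emph{Paths and moves.} Let $\Gamma_i$ be the lattice path from $0$ to $P$ that leaves a vertex $x$ by the step $a_i$ if $\sk xP<\alpha_i$, and by $b_i$ otherwise. This is a Christoffel path \cite{BLRS}. Its vertices other than $0$ and $P$ are \emph{interior}. A \emph{corner} is a vertex entered by $a_i$ and left by $b_i$. Deleting the corners of $\Gamma_i$ gives $\Gamma_{i+1}$ (Lemma~\ref{lem:path}).

A \emph{level $i$ move} $x\to\tilde x$ fixes a vertex $x$ of $\Gamma_i$ that is not a corner, and sends a corner to $x-a_i$ or to $x+b_i$. The \emph{charge} of the move is $0$, $a_i$ or $b_i$ respectively. For a pair of moves $u\to\tilde u$ and $v\to\tilde v$, with charges $\mu$ and $\nu$, define
\begin{equation}\label{eq:omega}
\omega(X)=\sk{\nu-\mu}{X}+\sk\nu\mu+\sk{\tilde v}{v}-\sk{\tilde u}{u}.
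\end{equation}

\emph{Histories.} Let $u$ and $v$ be interior vertices of $\Gamma_0$. A \emph{history} $H$ of $(u,v)$ consists of an integer $0\le t\le N$ and two sequences $u=u_0,\dots,u_t$ and $v=v_0,\dots,v_t$ such that
\begin{itemize}
\item $u_i\to u_{i+1}$ and $v_i\to v_{i+1}$ are level $i$ moves for $0\le i<t$;
\item $u_t=v_t$, and this point is a corner of $\Gamma_t$.
\end{itemize}
Denote the charges of the level $i$ moves by $\mu_i$ and $\nu_i$, and their function \eqref{eq:omega} by $\omega_i$.

\emph{Species.} Fix an integer $\ell$ with $0\le\ell<\alpha/\beta$, the \emph{depth}. Then $a_i=a$ and $b_i=b+ia$ for $i\le\ell$, and $c_i=b+ia$ for $i<\ell$. For a history $H$, put $\tau=\min(\ell,t)$. Its set of species $\K$ consists of
\begin{itemize}
\item the integers $0\le k<t$, with $c_k$ given by \eqref{eq:euclid};
\item the $k\in\Z+\frac12$ with $k_0\le k<\tau$, with $c_k=b+ka$;
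\item the number $*=\tau-\frac14$, with $c_*=\frac12a$.
\end{itemize}
For $\bn=(n_k)\in\Z_{\ge0}^{\K}$, set
\begin{equation}\label{eq:Lambda}
\Lambda_k=\sum_{j\in\K,\ j>k}2n_jc_j+\sum_{k<i<t}(\mu_i+\nu_i),
\qquad \Lambda=\Lambda_{-1}.
\end{equation}
For $k\in\K\setminus\Z$, let $e_k=e+\#\{i<k:\mu_i=b_i\}$ and $f_k=f+\#\{i<k:\nu_i=b_i\}$. The vacancy numbers are
\begin{equation}\label{eq:m}
m_k=\begin{cases}
|\sk{\Lambda_k}{c_k}|&\text{if }k\in\Z,\\
\sk{\Lambda_k}{c_k}-\frac12(e_k+f_k)&\text{if }k\in\Z+\frac12,\\
\sk{c_*}{\Lambda_*}+\frac12(e_*+f_*)-n_*&\text{if }k=*.
\end{cases}
\end{equation}
Finally, with $\gamma=\rho(u)\sigma(u)+\rho(v)\sigma(v)-2rs$, define $Q$ by
\begin{equation}\label{eq:Q}
4Q=\rho(\Lambda)\sigma(\Lambda)-2\sum_{k\in\K}n_km_k
+\sum_{k\in\K\setminus\Z}(f_k-e_k)n_k
+\sum_{i=0}^{t-1}\omega_i(2n_ic_i+\Lambda_i)-\gamma.
\end{equation}

\begin{theorem}\label{thm:main}
Let $1\le r<p$ and $1\le s<p'$. After replacing $(r,s)$ by $(p-r,p'-s)$ if necessary, $\Gamma_0$ has interior vertices $u,v$ with labels $(r,s)$, such that $v=(r,\lfloor rp'/p\rfloor)$ in Case I. For such $u,v$ and every depth $0\le\ell<\alpha/\beta$,
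\begin{equation}\label{eq:main}
\chi^{p,p'}_{r,s}=\sum_{H}\ \sum_{\bn:\ n_\circ=0}
\frac{q^{Q}}{(q)_{m_\circ}}
\prod_{k<\circ}\frac1{(q)_{n_k}}
\prod_{k>\circ}\qb{n_k+m_k}{n_k}',
\end{equation}
where $H$ runs over the histories of $(u,v)$ and the products run over $k\in\K$.
\end{theorem}

Theorem~\ref{thm:fin} lifts \eqref{eq:main} to an identity for $q$-trinomial coefficients.

\subsection{Remarks on the structure of these expressions}

(1). There are finitely many histories, and every term of \eqref{eq:main} has non-negative coefficients. If $\sk{(r,s)}{P}=1$, which gives the character of least conformal weight, then $u=v=(r,s)$ and there is just one history. In that case $4Q=\rho(\Lambda)\sigma(\Lambda)-2\sum_kn_km_k$.

(2). The models $M(k,2k\pm1)$ are those with $\beta=1$. The vertices of $\Gamma_0$ are then $0,a,\dots,\alpha a,P$, and a history is determined by $t$. At the greatest depth $\ell=\alpha-1$ we have $e_k=f_k=0$ and $m_*=-n_*$, which forces $n_*=0$. Number the other species $1,2,\dots$ in increasing order, and add $1$ to the last occupation number. Then the $m_k$ and $Q$ become the $\hat m_i$ and the exponent of expression (c) in \cite[Theorem 1]{BFMW}. The history records the position of the last non-zero occupation number in that sum.

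(3). Smaller depths give further expressions, even for these models. For $M(k,2k+1)$, the depths $\ell=0,\dots,k-2$ involve $k-1,k,\dots,2k-3$ species besides the vacuum. They interpolate between the species counts of the RSOS and the half-lattice expressions, which are contrasted in \cite{BFMW}.

(4). As an example, take $M(3,8)$, where $(\alpha,\beta)=(3,2)$. The interior vertices of $\Gamma_0$ are $(1,2),(2,4),(2,5),(3,7)$, and $c_0=b$, $c_1=a$. For $u=(2,4)$ and $v=(2,5)$ there are two histories, with $u_1=(2,5)$ and $u_1=(1,2)$. For $\ell=1$, both have $n_*+m_*=1$. With $m=n_*+2n_1$ and $n=n_{1/2}$, Theorem~\ref{thm:main} reads
\[
\chi^{3,8}_{2,4}=\sum_{m,n\ge0}q^{\frac12m(m+1)+mn+n(n+1)}
\left(\frac1{(q)_{m+n}}\qb{n+m-1}{n}'
+\frac{q^{2m+2n+2}}{(q)_{m+n+1}}\qb{n+m}{n}\right).
\]

\subsection{Relation with the renormalization-group flows}

Dorey, Dunning and Tateo \cite{DDT} proposed the flows
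\begin{align*}
M(p,p')+\phi_{2,1}&\longrightarrow M(p'-p,p') &&(p<p'<2p),\\
M(p,p')+\phi_{1,5}&\longrightarrow M(p,4p-p') &&(2p<p'<3p).
\end{align*}
Label a model by its case and by $(\alpha,\beta)$. These flows then form the chain
\[
\mathrm{II}(\alpha,\beta)\longrightarrow \mathrm{I}(\alpha,\beta)
\longrightarrow \mathrm{II}(\alpha-\beta,\beta)
\longrightarrow \mathrm{I}(\alpha-\beta,\beta)\longrightarrow\cdots,
\]
whose arrows correspond to the species $-\frac12,0,\frac12,\dots$. Indeed, Lemma~\ref{lem:top} passes between Cases II and I by the single species $-\frac12$. Lemma~\ref{lem:split} expresses a polynomial of $\mathrm{I}(\alpha-i\beta,\beta)$ through those of $\mathrm{I}(\alpha-(i+1)\beta,\beta)$, using the species $i$ and $i+\frac12$. At the greatest depth, the chain is followed until $p'\ge3p$.

\subsection{Relation to previous works}

Berkovich, McCoy and Pearce \cite{BMcP} treated the character of least conformal weight for $p'<2p$ and for $2p<p'<3p$. They conjectured the corresponding $q$-trinomial identities, many of which were proved by Warnaar \cite{W99}. Expressions for all characters of a model were given in \cite{BMc} for $M(p,p+1)$ and in \cite{BFMW} for $M(k,2k\pm1)$. For $p'>2p$, $q$-trinomial polynomials also arise in \cite{FPV} as conjectural one-dimensional sums of fused RSOS models. We know of no earlier treatment of all characters for general $(p,p')$.

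Several ingredients of the proof are due to others. Iterating the $q$-Saalsch\"utz sum along the Euclidean algorithm is the method of Burge \cite{Burge}, developed in \cite{FLW}. Our histories play the part of the Takahashi trees of \cite{Welsh}. The factor attached to the species $*$ comes from Warnaar's refined $q$-trinomials \cite{W01,W03}, and we use one of his identities, \eqref{eq:Warnaar}. He also observed that his transformation of these polynomials follows the flows of \cite{DDT}. Lemma~\ref{lem:split}(2) with $e=f=0$ amounts to two applications of that transformation. Its extension to other $e,f$, which general $r,s$ require, uses the modified binomial of \cite{BFMW}.

\subsection{Organization of the article}

Section~\ref{sec:burge} sets up the Burge transform on the paths $\Gamma_i$. Section~\ref{sec:fin} states the polynomial identity and deduces Theorem~\ref{thm:main} from it. Section~\ref{sec:refine} refines the transform so as to produce the half-integer species, and Section~\ref{sec:proof} proves the polynomial identity. The summation formulas that we quote are stated in the Appendix.

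\section{Christoffel paths and the Burge transform}\label{sec:burge}

\subsection{The paths}

Put $\lambda(x)=\sk xP$, so that $\lambda(a_i)=\beta_i$ and $\lambda(b_i)=-\alpha_i$.

\begin{lemma}\label{lem:path}
Let $0\le i\le N$.
\begin{enumerate}
\item The rule defining $\Gamma_i$ does lead to $P$. The interior vertices are the $x\in\Z^2$ with $0<\lambda(x)<\alpha_i+\beta_i$ and $0<\sigma(x)<p'$.
\item A vertex $x$ is a corner if and only if $\lambda(x)\ge\max(\alpha_i,\beta_i)$. For $i<N$, the other vertices are those of $\Gamma_{i+1}$.
\item If $0<s<p'$, then $\Gamma_0$ has a vertex $x$ with $\sigma(x)\in\{s,p'-s\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Along the path, $\lambda$ stays in $[0,\alpha_i+\beta_i)$, and each step adds $\beta_i$ modulo $\alpha_i+\beta_i$. So $\lambda$ takes every value in this range once before it returns to $0$. By then the path has made $\alpha_i$ steps $a_i$ and $\beta_i$ steps $b_i$, and is at $P$. A lattice point is determined modulo $\Z P$ by $\lambda$, and $\sigma$ increases along the path. This gives (1).

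A vertex is entered by $a_i$ exactly when $\lambda\ge\beta_i$, and is left by $b_i$ exactly when $\lambda\ge\alpha_i$. Since $\alpha_{i+1}+\beta_{i+1}=\max(\alpha_i,\beta_i)$, part (2) follows from (1).

We have $\sigma(a)=2$ and $\sigma(b)=1$. So if $\sigma$ omits the value $s$ on $\Gamma_0$, then $s=\sigma(x)+1$ for a vertex $x$ with $0\le\lambda(x)<\alpha$. The point $y=P-x-b$ has $\sigma(y)=p'-s$ and $0<\lambda(y)\le\alpha$. It is a vertex by (1).
\end{proof}

\subsection{The Burge kernel}

We use the symmetric binomials
\[
\{n,m\}=q^{-nm/2}\qb{n+m}{n},\qquad \{n,m\}'=q^{-nm/2}\qb{n+m}{n}'.
\]
The first is invariant under $n\leftrightarrow m$ and under $q\to q^{-1}$.

Let $C_i=\Z_{\ge0}a_i+\Z_{\ge0}b_i$. When working at level $i$, write $x=x^aa_i+x^bb_i$, so that $x^a=\sk x{b_i}$ and $x^b=\sk{a_i}x$. For $X,d\in\Z^2$, define
\begin{equation}\label{eq:B}
B_i(X,d)=\Bigl\{\tfrac{X^a+d^a}2,\tfrac{X^b-d^b}2\Bigr\}
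\Bigl\{\tfrac{X^a-d^a}2,\tfrac{X^b+d^b}2\Bigr\}.
\end{equation}
This is even in $d$, and is symmetric under exchange of the roles of $a_i$ and $b_i$. It vanishes unless $X\pm d\in2C_i$, and in particular unless $X\in C_i$.

\begin{lemma}\label{lem:kernel}
Let $X,d\in\Z^2$.
\begin{enumerate}
\item If $d=0$, or $d^a<0$, or $d^b>0$, then
\begin{align*}
B_i(X,d)=\delta_{d,0}\delta_{X,0}
&+q^{(X^b+d^b)/4}B_i(X-a_i,d+a_i)\\
&+q^{(d^a-X^a)/4}B_i(X-b_i,d-b_i).
\end{align*}
\item If $i<N$ and $d\in\pm C_{i+1}$, then
\[
B_i(X,d)=\sum_{n\ge0}\{n,|\sk X{c_i}|\}\,B_{i+1}(X-2nc_i,d).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $X-d\in2\Z^2$, since otherwise all terms vanish.

For (1), apply \eqref{eq:Pascal} to the second factor of \eqref{eq:B}. The last term of \eqref{eq:Pascal} arises when $X^a=d^a$ and $X^b=-d^b$. The first factor of \eqref{eq:B} is then $\{d^a,-d^b\}$, which under the hypothesis equals $\delta_{d,0}$.

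For (2), by symmetry let $c_i=a_i$ and $d\in C_{i+1}$, so that $0\le d^a\le d^b$. If $X^b<0$, both sides vanish. Otherwise $|\sk X{c_i}|=X^b$. Write \eqref{eq:B} as $\{n_1,m_1\}\{n_2,m_2\}$. Then $0\le n_1-n_2\le m_2-m_1$, so \eqref{eq:Saal} applies, with $m_1+m_2=X^b$. In the basis $(a_i+b_i,b_i)$, the coordinates of $X-2na_i$ are $(X^a-2n,\,X^b-X^a+2n)$ and those of $d$ are $(d^a,\,d^b-d^a)$. Hence the last two factors of the $n$th term of \eqref{eq:Saal} form $B_{i+1}(X-2na_i,d)$.
\end{proof}

\subsection{Transforming the Burge polynomials}

For vertices $u,v$ of $\Gamma_i$, define the finite sum
\begin{equation}\label{eq:G}
G_i(u,v;X)=\sum_{\epsilon=\pm1}\sum_{j\in\Z}\epsilon\,
q^{\sk x{v+\epsilon u}/4}B_i(X,x-v),\qquad x=\epsilon u+2jP.
\end{equation}
Let $\Delta_i(u,v)=1$ if $u=v$ is a corner of $\Gamma_i$, and $\Delta_i(u,v)=0$ otherwise.

\begin{lemma}\label{lem:G}
Let $u,v$ be vertices of $\Gamma_i$.
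\begin{enumerate}
\item If $u$ or $v$ equals $0$ or $P$, then $G_i(u,v;X)=0$.
\item With the sum taken over all pairs of level $i$ moves of $u$ and $v$,
\[
G_i(u,v;X)=\Delta_i(u,v)\,\delta_{X,0}
+\sum q^{\omega(X-\mu-\nu)/4}\,G_i(\tilde u,\tilde v;X-\mu-\nu).
\]
\item If $i<N$ and $u,v$ are vertices of $\Gamma_{i+1}$, then
\[
G_i(u,v;X)=\sum_{n\ge0}\{n,|\sk X{c_i}|\}\,G_{i+1}(u,v;X-2nc_i).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Exchange $u$ with $v$ in \eqref{eq:G}, and replace $j$ by $-\epsilon j$. This multiplies $x-v$ by $-\epsilon$, and changes the sign of
$\sk x{v+\epsilon u}=\epsilon\sk uv+2j\sk P{v+\epsilon u}$. Therefore
\begin{equation}\label{eq:sym}
G_i(v,u;X)=G_i(u,v;X)\big|_{q\to q^{-1}}.
\end{equation}
If $u\in\{0,P\}$, then $\sk xu=0$ and each $x$ occurs once with each sign $\epsilon$. So the sum vanishes, and with \eqref{eq:sym} this gives (1).

Write $x\preceq y$ for $y-x\in C_i$. The vertices of $\Gamma_i$ form a chain from $0$ to $P$ in this order. In \eqref{eq:G} we have $x\succeq P$ if $j\ge1$, and $x=u$ if $(\epsilon,j)=(1,0)$. In all other cases $x\preceq0$. Hence
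\begin{equation}\label{eq:cone}
x-v\in\pm C_i\quad\text{in every term of \eqref{eq:G}.}
\end{equation}
Applying this at level $i+1$, we obtain (3) from Lemma~\ref{lem:kernel}(2).

Now let $v$ be a corner. Every other vertex, including $0$ and $P$, is $\preceq v-a_i$ or $\succeq v+b_i$. So $d=x-v$ satisfies $d\preceq-a_i$ or $d\succeq b_i$, except when $(\epsilon,j)=(1,0)$ and $u=v$, in which case $d=0$. Thus Lemma~\ref{lem:kernel}(1) applies to every term. Its last two summands correspond to the two moves $v\to\tilde v$, and each has the form
\[
q^{(\sk\nu X-\sk{\tilde v-v}{d})/4}B_i(X-\nu,x-\tilde v).
\]
Since $\sk x{v+\epsilon u}-\sk{\tilde v-v}{x-v}=\sk x{\tilde v+\epsilon u}+\sk{\tilde v}v$, we get
\begin{equation}\label{eq:vmove}
G_i(u,v;X)=\delta_{u,v}\delta_{X,0}
+\sum_{\tilde v}q^{(\sk\nu X+\sk{\tilde v}v)/4}G_i(u,\tilde v;X-\nu).
\end{equation}
By \eqref{eq:sym}, the same holds for a corner $u$, with the sign of the exponent reversed.

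To prove (2), first move $v$ and then move $u$. The second move gives no delta term, because $\tilde v$ is not a corner. The exponents add up to one quarter of
\[
\sk\nu X+\sk{\tilde v}v-\sk\mu{X-\nu}-\sk{\tilde u}u=\omega(X-\mu-\nu).\qedhere
\]
\end{proof}

\section{Finitized characters}\label{sec:fin}

\subsection{Bosonic expressions and $q$-trinomials}

For integers $L\ge0$ and $D$, the $q$-trinomial coefficient of Andrews and Baxter \cite{AB} is
\begin{equation}\label{eq:U}
U(L,D)=\sum_{m}q^{(m^2-D^2)/4}\qb Lm\qb m{(m+D)/2}.
\end{equation}
It is a polynomial in $q$, is even in $D$, and tends to $1/(q)_\infty$ as $L\to\infty$ \cite{AB}. As in \cite{BFMW}, half-integer lengths are also needed. For $L,D\in\Z+\frac12$ with $L>0$, put
\begin{equation}\label{eq:Uhalf}
U(L,D)=U\bigl(L+\tfrac12,|D|+\tfrac12\bigr)
-q^{L+|D|+1}U\bigl(L-\tfrac12,|D|+\tfrac32\bigr).
\end{equation}
This has the same three properties.

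Let $u,v$ be interior vertices of $\Gamma_0$ with labels $(r,s)$. For $L\ge0$ with $L-\hgt(u-v)\in\Z$, define
\begin{equation}\label{eq:Y}
Y_{u,v}(L)=\sum_{j\in\Z}\Bigl(q^{j^2pp'+j(p'r-ps)}U(L,D_j^-)
-q^{(jp+r)(jp'+s)}U(L,D_j^+)\Bigr),
\end{equation}
where
\[
D_j^\pm=\begin{cases}
jp'+\frac12(\sigma(v)\pm s)&\text{in Case I,}\\
2jp+r\pm\rho(v)&\text{in Case II.}
\end{cases}
\]
For $u=v=(r,s)$ with $\sk uP=1$, these are the $\phi_{1,5}$ and $\phi_{2,1}$ polynomials of \cite{BMcP}. If $1\le r<p$, then $Y_{u,v}(L)\to\chi^{p,p'}_{r,s}$ as $L\to\infty$, by \eqref{eq:RC}.

\subsection{Fermionic expressions}

The following identity is proved in Section~\ref{sec:proof}.

\begin{theorem}\label{thm:fin}
Let $u,v$ be any interior vertices of $\Gamma_0$, let $0\le\ell<\alpha/\beta$, and let $L\ge0$ with $L-\hgt(u-v)\in\Z$. Then
\begin{equation}\label{eq:fin}
Y_{u,v}(L)=\sum_H\ \sum_{\bn:\ \hgt(\Lambda)=L}q^{Q}
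\prod_{k\in\K}\qb{n_k+m_k}{n_k}'.
\end{equation}
\end{theorem}

Since $u_t=v_t$, equation \eqref{eq:Lambda} gives $\sk a{\Lambda_k}\equiv e_k+f_k\pmod2$ for $k\in\K\setminus\Z$. Hence all the $m_k$ are integers. In the same way $\sk a\Lambda\equiv\sk a{u-v}\pmod 2$, so that $\hgt(\Lambda)-\hgt(u-v)\in\Z$.

\subsection{The limit of infinite length}

We now deduce Theorem~\ref{thm:main}. By Lemma~\ref{lem:path}(3), we may assume that $\Gamma_0$ has a vertex with $\sigma=s$.

In Case II, call this vertex $v$. A vertex $u$ with $\rho(u)=r$ exists, because $\rho$ increases by $1$ at each step. The least species is $\circ=-\frac12$, with $2c_\circ=(1,0)$, and $m_\circ=\frac12(\sigma(\Lambda)-e)$ is a non-negative integer. Raising $n_\circ$ by $1$ leaves every $m_k$ unchanged, and changes $4Q$ by $\sigma(\Lambda)-2m_\circ-e=0$.

In Case I, call this vertex $u$. The point $v=(r,\lfloor rp'/p\rfloor)$ has $0<\lambda(v)<p=\alpha$, so it is a vertex by Lemma~\ref{lem:path}(1). For $i\le\circ$ we have $b_i=b$ and $\alpha_i=p$. Also $c_i=a_i$ for $i<\circ$, and $c_\circ=b$. By Lemma~\ref{lem:path}(2), $v$ is not a corner at any level $i\le\circ$. So every history has $t>\circ$, and $\nu_i=0$ for $i\le\circ$.

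The species below $\circ$ are $0,\dots,\circ-1$, together with $*$ if $\ell=0$. Here $\sk xb=\rho(x)$, so $m_\circ=\rho(\Lambda_\circ)$. Raising $n_\circ$ by $1$ raises $m_k$ by $2\rho(c_k)>0$ for $k<\circ$, and fixes the other $m_k$. It changes $4Q$ by
\[
2\rho(\Lambda)-2\rho(\Lambda_\circ)-4\sum_{k<\circ}n_k\rho(c_k)
-2\sum_{i\le\circ}\rho(\mu_i),
\]
which is $0$ by \eqref{eq:Lambda}.

In both cases $\hgt(2c_\circ)=1$. Fix $H$ and the $n_k$ with $k\ne\circ$. The condition $\hgt(\Lambda)=L$ then determines an integer $n_\circ$, which tends to infinity with $L$. The corresponding term of \eqref{eq:fin} has a fixed exponent $Q$, and its coefficients increase weakly to those of the term of \eqref{eq:main}. Monotone convergence, applied to each power of $q$, proves Theorem~\ref{thm:main}.\qed

\section{Refining the Burge transform}\label{sec:refine}

For $i\le\ell$, vertices $u,v$ of $\Gamma_i$ and integers $e,f\ge0$, define
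\begin{equation}\label{eq:T}
T_i^{e,f}(u,v;X)=\sum_{n\ge0}q^{(f-e)n/4}
\Bigl\{n,\tfrac{\sk aX+e+f}2-n\Bigr\}G_i(u,v;X-na).
\end{equation}
The binomial here will be the one for the species $*$. The next lemma carries it past one level of the Euclidean algorithm. In the process the species $i$ splits into the two species $i$ and $i+\frac12$.

\begin{lemma}\label{lem:split}
Let $i<\ell$, and let $u,v$ be vertices of $\Gamma_i$.
\begin{enumerate}
\item With the sum taken over pairs of level $i$ moves, and with $\tilde e=e+\sk a\mu$ and $\tilde f=f+\sk a\nu$,
\begin{align*}
T_i^{e,f}(u,v;X)={}&\Delta_i(u,v)\sum_{n\ge0}q^{(f-e)n/4}
\bigl\{n,\tfrac{e+f}2-n\bigr\}\delta_{X,na}\\
&+\sum q^{\omega(X-\mu-\nu)/4}\,
T_i^{\tilde e,\tilde f}(\tilde u,\tilde v;X-\mu-\nu).
\end{align*}
\item If $u,v$ are vertices of $\Gamma_{i+1}$ and $e+f\le3$, then, with $c=b_i+\frac12a$,
\begin{multline*}
T_i^{e,f}(u,v;X)=\sum_{j,k\ge0}q^{(f-e)k/4}\{j,\sk X{b_i}\}
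\bigl\{k,\sk{X-2jb_i}{c}-\tfrac{e+f}2\bigr\}'\\
\times T_{i+1}^{e,f}(u,v;X-2jb_i-2kc).
\end{multline*}
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), insert Lemma~\ref{lem:G}(2) into \eqref{eq:T}. The quantity $\sk aX+e+f$ is unchanged by $(X,e,f)\to(X-\mu-\nu,\tilde e,\tilde f)$. Also $\omega(Z-na)=\omega(Z)+n\sk a{\nu-\mu}$, which turns $q^{(f-e)n/4}$ into $q^{(\tilde f-\tilde e)n/4}$.

For (2), put $K=\frac12(X^b+e+f)$. Both sides vanish unless $K$ is an integer. Expand the left side by \eqref{eq:T} and Lemma~\ref{lem:G}(3), and the right side by \eqref{eq:T}. Both become combinations of the terms
\[
q^{(f-e)n/4}\,G_{i+1}(u,v;X-na-2wb_i),\qquad n,w\ge0.
\]
On the right, $w=j+k$, and the summation variable in \eqref{eq:T} is $n-k$. Such a term vanishes unless $X-na-2wb_i\in C_{i+1}$, that is, unless
\begin{equation}\label{eq:supp}
X^a-n\ge M\ge0,\qquad\text{where }M=X^b-2w.
\end{equation}
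Comparing coefficients, it suffices to show that \eqref{eq:supp} implies
\begin{equation}\label{eq:pent}
\{n,K-n\}\{w,X^a-n\}
=\sum_{j=0}^w\{j,X^a\}\{w-j,X^a-K+j\}'\{n-w+j,K-n-j\}.
\end{equation}

Without the prime, this is \eqref{eq:Saal} with $(n_1,m_1,n_2,m_2)=(K-n,\,n,\,w,\,X^a-n)$. The two conditions stated there become $K\ge w$ and $X^a-K+w\ge0$. The first holds, since $K-w=\frac12(M+e+f)$. For the second, \eqref{eq:supp} gives
\[
X^a-K+w\ge n+\tfrac12(M-e-f)\ge n-1,
\]
because $\frac12(M-e-f)$ is an integer and $e+f\le3$.

If $X^a-K+w\ge0$, the prime has no effect, and \eqref{eq:pent} follows from \eqref{eq:Saal}. Otherwise $n=0$ and $X^a-K+w=-1$. The last factor of \eqref{eq:pent} then forces $j=w$, and both sides equal $\{w,X^a\}$, since $\{0,-1\}'=1$.
\end{proof}

\section{Proving the polynomial identity}\label{sec:proof}

\subsection{From $q$-trinomials to the Burge kernel}

In this subsection, coordinates refer to level $0$. For $d\in\Z^2$, let $(e,f)$ be given by Table~\ref{tab} with $d$ in place of $u-v$, and put
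\[
S(X,d)=\sum_{n\ge0}q^{(f-e)n/4}
\Bigl\{n,\tfrac{X^b+e+f}2-n\Bigr\}B_0(X-na,d).
\]
In Case I, set $\hat S=S$. In Case II, with $c=b-\frac12a$, set
\begin{equation}\label{eq:Shat}
\hat S(X,d)=\sum_{k\ge0}q^{(f-e)k/4}
\bigl\{k,\sk Xc-\tfrac{e+f}2\bigr\}S(X-2kc,d).
\end{equation}

\begin{lemma}\label{lem:top}
Let $d\in\pm C_0$, $D=\hgt(d)$ and $L\ge0$, with $L-D\in\Z$. Then
\begin{equation}\label{eq:top}
q^{\rho(d)\sigma(d)/4}\,U(L,D)
=\sum_{X\in\Z^2:\ \hgt(X)=L}q^{\rho(X)\sigma(X)/4}\,\hat S(X,d).
\end{equation}
\end{lemma}

\begin{proof}
Both sides are even in $d$, so let $d\in C_0$. In both cases $\sigma(x)=2x^a+x^b$.

\emph{Case I with $d^b$ even.} Here $\rho(x)=x^a$. Identity \eqref{eq:top} is \eqref{eq:Warnaar}, with $(i,M)=(X^a,\frac12X^b)$ and $(A,B)=(d^a,\frac12d^b)$.

\emph{Case I with $d^b$ odd.} Apply Lemma~\ref{lem:kernel}(1) to each $B_0(X-na,d+b)$ in $S(X,d+b)$. This gives
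\[
S(X,d+b)=q^{(X^b+d^b+1)/4}S(X-a,d+a+b)+q^{(d^a-X^a)/4}S(X-b,d).
\]
Multiply by $q^{\rho(X)\sigma(X)/4}=q^{X^a(L+1/2)/2}$ and sum over $\hgt(X)=L+\frac12$. The even case evaluates the left side and the first term on the right. With $g=\frac14\rho(d)\sigma(d)=\frac12d^aD$, and after division by $q^{d^a/4}$, the result is
\[
q^{g}U\bigl(L+\tfrac12,D+\tfrac12\bigr)
=q^{g+L+D+1}U\bigl(L-\tfrac12,D+\tfrac32\bigr)
+\sum_{\hgt(X)=L}q^{X^aL/2}S(X,d).
\]
By \eqref{eq:Uhalf}, this is \eqref{eq:top}.

\emph{Case II.} Here $\rho(x)=x^a+x^b$ and $f=0$. Formula \eqref{eq:Vand}, with $A,B=\frac12(m\pm(d^a-d^b))$, gives
\[
\qb m{(m+D)/2}=\sum_{Z:\ \rho(Z)=m}q^{(mZ^a-Dd^a)/4}B_0(Z,d).
\]
If $A$ or $B$ is negative, then $m<D$ and both sides vanish. Substituting this into \eqref{eq:U}, we obtain
\begin{equation}\label{eq:II}
q^{\rho(d)\sigma(d)/4}U(L,D)
=\sum_Zq^{\rho(Z)\sigma(Z)/4}\qb L{\rho(Z)}B_0(Z,d).
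\end{equation}
Consider a non-zero term, and put $m=\rho(Z)$ and $K=\frac12(Z^b+e)$. Then $K$ is an integer, and $0\le K\le m\le L$. By \eqref{eq:Vand} with $(A,B)=(K,L-K)$,
\[
\qb Lm=\sum_{n+k=L-m}q^{\frac12(L-m)(m-K)+\frac12nL}\{n,K-n\}\{k,m-K+n\}.
\]
Put $X=Z+na+2kc$. Then $\rho(X)=L$, and $m-K+n=\frac12(\sigma(X)-e)=\sk Xc-\frac e2$. Since $\sigma(Z)=2(m-K)+e$, the total exponent in \eqref{eq:II} becomes
\[
\tfrac14m\sigma(Z)+\tfrac12(L-m)(m-K)+\tfrac12nL
=\tfrac14\rho(X)\sigma(X)-\tfrac e4(n+k).
\]
This is the exponent on the right of \eqref{eq:top}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fin}}

Let $x=\epsilon u+2jP$ and $d=x-v$. By \eqref{eq:cone}, Lemma~\ref{lem:top} applies to $d$. Moreover $\sk ad\equiv\sk a{u-v}\pmod2$, so the pair $(e,f)$ is the same for all $\epsilon$ and $j$.

In Case I we have $\sk xy=\rho(x)\sigma(y)-\sigma(x)\rho(y)$, and expanding gives
\[
\sk x{v+\epsilon u}+\rho(d)\sigma(d)
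=\gamma+4j^2pp'+4j(\epsilon ps-p'r)+2(1-\epsilon)rs.
\]
In Case II the same holds with $(p,r)$ and $(p',s)$ exchanged. Multiply \eqref{eq:top} by $\epsilon q^{\sk x{v+\epsilon u}/4}$ and sum over $\epsilon$ and $j$. On the left, replace $j$ by $-j$, except in Case II with $\epsilon=1$. By \eqref{eq:Y}, the left side is then $q^{\gamma/4}Y_{u,v}(L)$. On the right, the sum over $\epsilon$ and $j$ turns $S$ into $T_0^{e,f}$. Thus
\begin{equation}\label{eq:start}
Y_{u,v}(L)=\sum_{\hgt(\Lambda)=L}q^{(\rho(\Lambda)\sigma(\Lambda)-\gamma)/4}\,
\hat T(\Lambda).
\end{equation}
In Case I, $\hat T(\Lambda)=T_0^{e,f}(u,v;\Lambda)$. In Case II, $\hat T$ is given by \eqref{eq:Shat} with $T_0^{e,f}$ in place of $S$. This supplies the factor for the species $-\frac12$, whose binomial may be primed because $m_{-1/2}\ge0$.

Now expand \eqref{eq:start} in three stages.
\begin{enumerate}
\item[(i)] For $i=0,\dots,\ell-1$ in turn, apply Lemma~\ref{lem:split}(1) and then Lemma~\ref{lem:split}(2). This produces the level $i$ moves and the species $i$ and $i+\frac12$.
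\item[(ii)] Write out $T_\ell$ by \eqref{eq:T}. This produces the species $*$.
\item[(iii)] For $i=\ell,\dots,N$ in turn, apply Lemma~\ref{lem:G}(2) and then, if $i<N$, Lemma~\ref{lem:G}(3). This produces the level $i$ moves and the species $i$.
\end{enumerate}

Stage (i) needs the two superscripts of $T_i$ to have sum at most $3$. Initially the sum is at most $1$, and it grows by $1$ with each move of charge $b_i$. Such a move ends at a vertex with $\lambda<\beta_i=\beta$. By Lemma~\ref{lem:path}(2), this vertex is not a corner at any level up to $\ell$. So each of $u$ and $v$ makes at most one such move in stage (i), as required.

The only interior vertex of $\Gamma_N$ is a corner with neighbours $0$ and $P$. By Lemma~\ref{lem:G}(1), every branch of the expansion therefore either vanishes or ends in a term containing $\Delta_t(u_t,v_t)$, for some $t\le N$. So the non-vanishing branches are indexed by histories $H$ and vectors $\bn$. When $t<\ell$, the first line of Lemma~\ref{lem:split}(1) supplies the species $*$, in agreement with $\tau=\min(\ell,t)$.

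Each move and each species subtracts its charge from the argument $X$, and the final delta requires the remainder to be $0$. Hence the argument left after the species $k$ is $\Lambda_k$, and the argument left after the level $i$ moves is $2n_ic_i+\Lambda_i$. The term indexed by $(H,\bn)$ is therefore
\[
q^{\frac14\left(\rho(\Lambda)\sigma(\Lambda)-\gamma
+\sum_{k\notin\Z}(f_k-e_k)n_k+\sum_{i<t}\omega_i(2n_ic_i+\Lambda_i)\right)}
\prod_{k\in\K}\{n_k,m_k\}',
\]
with $m_k$ as in \eqref{eq:m}. For $k\in\Z$ and for $k=*$ the prime has no effect, since $n_k+m_k\ge0$. Passing to ordinary $q$-binomials gives \eqref{eq:Q} and \eqref{eq:fin}.\qed

\section{Discussion}

Theorems~\ref{thm:main} and~\ref{thm:fin} cover every character of every minimal model, for whichever of $\phi_{2,1}$ and $\phi_{1,5}$ is relevant. The doubling of the number of species in the half-lattice expressions is accounted for by Lemma~\ref{lem:split}: the species $*$ splits each Burge species that it passes.

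Three things are not achieved here. First, of the four expressions in \cite{BFMW}, only (c) is generalized. The others would need boundary points that lie above $\Gamma_0$ or at the midpoint of a step. Second, the proof is algebraic, and does not construct the banded half-lattice paths envisaged in \cite{BFMW}. Third, the perturbation $\phi_{1,2}$ is not treated. For odd $p$, its $q$-trinomial polynomials correspond to Case I with $\alpha\in\Z+\frac12$. Then $P$ is not a lattice point, and the paths $\Gamma_i$ cannot end there.

\appendix

\section{Identities involving $q$-binomials and $q$-trinomials}

\subsection{The $q$-Pascal and $q$-Vandermonde identities}

These are standard \cite[\S3.3]{Andrews}. In symmetric form, for all integers $n$ and $m$,
\begin{equation}\label{eq:Pascal}
\{n,m\}=q^{m/2}\{n-1,m\}+q^{-n/2}\{n,m-1\}+\delta_{n,0}\delta_{m,0}.
\end{equation}
If $A,B\ge0$ are integers with $A+B=n+m$, then
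\begin{equation}\label{eq:Vand}
\{n,m\}=\sum q^{(n_1m_2-n_2m_1)/2}\{n_1,m_1\}\{n_2,m_2\},
\end{equation}
where the sum is over $n_1+n_2=n$, $n_1+m_1=A$ and $n_2+m_2=B$.

\subsection{The $q$-Saalsch\"utz sum}

Let $n_1,n_2,m_1,m_2$ be non-negative integers with $m_1\ge n_2-n_1$ and $m_2\ge n_1-n_2$. Then \cite[(3.3.11)]{Andrews}
\begin{multline*}
\qb{n_1+m_1}{n_1}\qb{n_2+m_2}{n_2}\\
=\sum_{j\ge0}q^{(n_1-j)(n_2-j)}\qb{m_1+m_2+j}{j}
\qb{m_1+n_1-n_2}{n_1-j}\qb{m_2+n_2-n_1}{n_2-j}.
\end{multline*}
In symmetric form the powers of $q$ cancel:
\begin{multline}\label{eq:Saal}
\{n_1,m_1\}\{n_2,m_2\}\\
=\sum_{j\ge0}\{j,m_1+m_2\}\{n_1-j,m_1-n_2+j\}\{n_2-j,m_2-n_1+j\}.
\end{multline}
This also holds if any of the four integers is negative, because then every term on both sides vanishes.

\subsection{Warnaar's refinement of the $q$-trinomials}

For integers $L\ge0$ and $A,B\ge0$, and with $M=L-i$, Warnaar \cite[\S2, following Theorem 2.2]{W03} proved that
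\begin{multline*}
U(L,A+B)=\sum_{i=0}^L\sum_{n\ge0}q^{(i^2+n^2-A^2)/2}\qb Mn\\
\times\qb{M+B+\frac{i-n-A}2}{M+B}\qb{M-B+\frac{i-n+A}2}{M-B}.
\end{multline*}
In symmetric form, this is
\begin{multline}\label{eq:Warnaar}
q^{A(A+B)/2}\,U(L,A+B)\\
=\sum_{i=0}^Lq^{iL/2}\sum_{n\ge0}\{n,M-n\}
\bigl\{\tfrac{i-n+A}2,M-B\bigr\}\bigl\{\tfrac{i-n-A}2,M+B\bigr\}.
\end{multline}

\end{document}
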